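\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bits}{\{\pm1\}}
\newcommand{\bn}{\{\pm1\}^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\poly}{\mathrm{poly}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bell}{\boldsymbol{\ell}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Reconstructor}{\textsc{Reconstructor}}

\begin{document}

\title{Reconstructing Decision Trees: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
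\maketitle

\begin{abstract}
We give a short, self-contained proof of the decision tree reconstruction theorem of Blanc, Lange, and Tan, and improve its error bound from $O(\opt)+\eps$ to $\opt+\eps$. From a black box for a function $f$ at distance $\opt$ from the decision trees of size $s$, one can evaluate a single tree $T$ such that:
\begin{itemize}
\item[$\circ$] the size of $T$ is $s^{O((\log s)^2/\eps^3)}$;
\item[$\circ$] the distance from $T$ to $f$ is at most $\opt+\eps$;
\item[$\circ$] one evaluation costs $\poly((\log s)/\eps)\cdot\log n$ queries and $\poly((\log s)/\eps)\cdot n\log n$ time.
\end{itemize}
The proof rests on one elementary identity. It measures the gain from adding a query to our tree, bounds the loss from deleting a query from the optimal tree, and supplies the statistic that the algorithm computes. The only outside tools are the inequalities of Cauchy--Schwarz, Jensen, and Hoeffding.
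\end{abstract}

\section{Introduction}

A {\sl reconstruction algorithm}~\cite{ACCL08} for decision trees stands between a user and a black-box function $f:\bn\to\bits$. If $f$ is close to a tree with $s$ leaves, the user should be able to evaluate one fixed tree, not too much larger, that is also close to $f$. Each evaluation should take far fewer queries than learning a tree would. Blanc, Lange, and Tan~\cite{BLT22} proved that this can be done at a cost polylogarithmic in $s$. This note gives a simpler proof.

\subsection{Our contributions}

Write $\opt_s(f)$ for the distance from $f$ to the nearest decision tree with at most $s$ leaves.

\begin{theorem}[Main result]\label{thm:main}
Let $n,s\ge2$ and $\eps,\delta\in(0,1)$.\footnote{For $s=1$ the tree is a single leaf, labeled by the majority of $O(\log(2/\delta)/\eps^2)$ random values of $f$.} A randomized algorithm with query access to any $f:\bn\to\bits$ can answer all queries according to one decision tree $T$, determined by $f$ and the algorithm's initial random choices, such that:
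\begin{itemize}
\item[$\circ$] $T$ has depth at most $\lceil 24(\log s)^3/\eps^3\rceil$, and hence size $s^{O((\log s)^2/\eps^3)}$;
\item[$\circ$] with probability at least $1-\delta$, we have $\dist(f,T)\le\opt_s(f)+\eps$;
\item[$\circ$] each answer costs $\poly((\log s)/\eps)\cdot\log(n/\delta)$ queries to $f$ and $\poly((\log s)/\eps)\cdot n\log(n/\delta)$ time.
\end{itemize}
\end{theorem}

Taking $\delta=1/\poly(n)$ gives Theorem~1 of~\cite{BLT22}, with $\opt_s$ in place of $O(\opt_s)$. As in that paper, the algorithm is local in the sense of~\cite{SS10}: copies that share the initial randomness give consistent answers without communicating.

The sharper error bound carries over to testing, where the two distance thresholds now need only an additive gap. The tester of~\cite{BLT22} corresponds to $\alpha=\eps$ below.

\begin{corollary}[Tolerant testing]\label{cor:test}
For some $S=s^{O((\log s)^2/\eps^3)}$ and every $\alpha\ge0$, one can distinguish $\opt_s(f)\le\alpha$ from $\opt_S(f)>\alpha+\eps$ with probability at least $1-\delta$, using $\poly((\log s)/\eps,\log(2/\delta))\cdot\log n$ queries and $\poly((\log s)/\eps,\log(2/\delta))\cdot n\log n$ time.
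\end{corollary}

\paragraph{The idea.} Fix a small noise rate $p$. Each variable $x_i$ has a number $\|D_if\|$, defined below, that plays two roles. Querying $x_i$ in our tree raises a $[0,1]$-valued potential by $p\|D_if\|^2$. Deleting a query to $x_i$ from the root of a competing tree lowers its noisy correlation with $f$ by at most $\|D_if\|$. If we grow our tree greedily, the potential must stall at some level, and there the largest of these numbers is small on average. At a typical node of that level the best competitor can therefore be pruned to a single leaf at little cost. So constants are already almost optimal there.

\subsection{Background and comparison with prior work}

\paragraph{The original proof.} Our algorithm is essentially that of~\cite{BLT22}. It splits on the variable that most increases noise stability, uses one sample to rank all $n$ variables, and builds only the path that the input follows. The first and last of these ideas have precursors in~\cite{BGLT20a} and~\cite{BGLT20b}, respectively.

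The simplification is in the analysis. The proof in~\cite{BLT22} smooths $f$, cites the two-function inequality of O'Donnell, Saks, Schramm, and Servedio~\cite{OSSS05}, and relates the resulting influences to the splitting criterion by Fourier analysis. It then treats two cases, according to the variance of the smoothed subfunctions. The low-variance case needs noise sensitivity bounds for $f$ and its subfunctions, an approximate triangle inequality, and a rounding step, and it loses a constant factor in front of $\opt_s$.

We never bound a variance. Lemma~\ref{lem:constant} compares the best constant directly with the best tree, by a short induction. This removes the cited inequality, the smoothed function, the Fourier analysis, the case distinction, and the constant factor. The separate analysis of the estimator in~\cite{BLT22} becomes one more instance of our basic identity.

\paragraph{Sources of the ingredients.} Proposition~\ref{prop:identity}(a) and its use as an energy increment appear in Jones's regularity lemma~\cite{Jon16}, which develops an unpublished sketch of O'Donnell, Servedio, Tan, and Wan. Deleting the root of a tree at a cost bounded by an influence is the {\sl query elimination} of Jain and Zhang~\cite{JZ11}; Lee~\cite{Lee10} gave an earlier inductive proof of the OSSS inequality. Our inequality~\eqref{eq:prune} is a noisy form of the covariance bound in~\cite{OSSS05}, proved in this way.

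Blanc, Lange, Qiao, and Tan~\cite{BLQT21} combine pruning with smoothing to learn an entire tree with error $\opt_s+\eps$, at a cost superpolynomial in $s$. They use the fact that their hypothesis has size $s$, so that noise barely affects it. Our tree is too deep for that argument, so we introduce the noise separately at each node, where the hypothesis is a constant.

What we add is to carry out the growing and the pruning in the same inner product, together with the resulting bound of $\opt_s+\eps$ for reconstruction.

\subsection{Future directions}

Our depth is of order $1/p^3$, where $p=\eps/(2\log s)$. One factor of $1/p$ comes from the rate at which the potential grows. The other two arise because the gain from a query is quadratic in $\|D_if\|$ while the loss from a deletion is linear. Can a different potential give depth $(\log s)^2\cdot\poly(1/\eps)$ with the same error and efficiency?

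\paragraph{Notation.} Logarithms are base $2$. Random variables are bold, and are uniform unless we say otherwise. We write $\dist(f,g)=\Pr[f(\bx)\ne g(\bx)]$, so that $\E[fg]=1-2\dist(f,g)$ and $\opt_1(f)=\frac12(1-|\E f|)$.

For a restriction $\pi$, the function $f_\pi:\bn\to\bits$ overwrites the coordinates fixed by $\pi$ and then applies $f$. We identify a node of a tree with the restriction that leads to it. Without loss of generality, no tree queries a variable twice on one path. Restricting a tree does not increase its size, so for all $s\ge1$ and $i\in[n]$,
\begin{equation}\label{eq:mono}
\E_{\bb\in\bits}\big[\opt_s(f_{x_i=\bb})\big]\le\opt_s(f).
\end{equation}
The {\sl average depth} of a tree $R$ is $\Delta(R)=\E|\bell|$, where $|\bell|$ is the depth of the leaf reached by a random input. If $R$ has at most $s$ leaves, Jensen's inequality gives $\Delta(R)\le\log\E[2^{|\bell|}]\le\log s$.

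\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:test}}

The proof of Theorem~\ref{thm:main} has two parts:
\begin{itemize}
\item[$\circ$] A structural lemma: every nearly greedy tree of sufficient depth has error close to $\opt_s(f)$.
\item[$\circ$] An algorithm: one small random sample determines a nearly greedy tree, and any path of that tree can be computed on its own.
\end{itemize}

\subsection{Structural component of Theorem~\ref{thm:main}}

\begin{definition}[Noisy correlation]
Fix $p\in(0,1)$. A {\sl noisy pair} $(\bx,\by)$ consists of a uniform $\bx\in\bn$ and a copy $\by$ in which each coordinate is independently resampled with probability $p$. For $g,h:\bn\to\mathbb{R}$, let
\[ \ip{g}{h}=\E[g(\bx)h(\by)],\qquad \|g\|^2=\ip{g}{g}. \]
\end{definition}

Given the set of coordinates that are not resampled and their values, $\bx$ and $\by$ are independent and identically distributed. Hence $\ip{\cdot}{\cdot}$ is symmetric and $\ip{g}{g}$ is an average of squares, so Cauchy--Schwarz applies. Clearly $\|g\|\le1$ whenever $|g|\le1$. Put
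\[ A_ig=\tfrac12(g_{x_i=1}+g_{x_i=-1}),\qquad D_ig=\tfrac12(g_{x_i=1}-g_{x_i=-1}),\qquad \mu(g)=\max_{i\in[n]}\|D_ig\|. \]
(The usual names for $\|g\|^2$ and $\|D_ig\|^2$ are noise stability and noisy influence.)

\begin{definition}[Nearly greedy tree]\label{def:greedy}
A complete tree of depth $d$ is {\sl nearly greedy} for $f$ if:
\begin{itemize}
\item[(i)] at each internal node $v$, the queried variable $x_i$ satisfies $p\|D_if_v\|^2\ge p\,\mu(f_v)^2-2/d$;
\item[(ii)] at each leaf $\ell$, the label $c$ satisfies $\dist(f_\ell,c)\le\opt_1(f_\ell)+1/d$.
\end{itemize}
\end{definition}

\begin{lemma}[Structural lemma]\label{lem:structural}
If $T$ is nearly greedy for $f$ and has depth $d\ge3/p^3$, then
\[ \dist(f,T)\le\opt_s(f)+p\log s+1/d. \]
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:structural}}

We have $g=A_ig+x_iD_ig$, where neither $A_ig$ nor $D_ig$ depends on $x_i$. The pair $(\bx_i,\by_i)$ is independent of the other coordinates, with $\E\bx_i=\E\by_i=0$ and $\E[\bx_i\by_i]=1-p$. Expanding the product gives our basic identity:
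\begin{equation}\label{eq:basic}
\ip{g}{h}=\ip{A_ig}{A_ih}+(1-p)\ip{D_ig}{D_ih}.
\end{equation}

\begin{proposition}[Growing, pruning, and measuring]\label{prop:identity}
For all $f,g:\bn\to\bits$ and $i\in[n]$:
\begin{itemize}
\item[(a)] $\E_{\bb}\|f_{x_i=\bb}\|^2=\|f\|^2+p\|D_if\|^2$;
\item[(b)] $\ip{g}{f}\le\E_{\bb}\ip{g_{x_i=\bb}}{f}+\|D_if\|$;
\item[(c)] $\E[\bx_i\by_i f(\bx)f(\by)]=(1-p)\|f\|^2+p(2-p)\|D_if\|^2$.
\end{itemize}
\end{proposition}

\begin{proof}
By~\eqref{eq:basic}, $\|f\|^2=\|A_if\|^2+(1-p)\|D_if\|^2$.

(a) Since $f_{x_i=b}=A_if+bD_if$, the left side equals $\|A_if\|^2+\|D_if\|^2$.

(b) We have $\E_{\bb}\ip{g_{x_i=\bb}}{f}=\ip{A_ig}{f}=\ip{A_ig}{A_if}$, by~\eqref{eq:basic} applied to $A_ig$ and $f$. This differs from $\ip gf$ by $(1-p)\ip{D_ig}{D_if}$, which is at most $\|D_if\|$ by Cauchy--Schwarz, as $|D_ig|\le1$.

(c) The left side is $\|x_if\|^2$. Since $x_if=D_if+x_iA_if$, it equals $\|D_if\|^2+(1-p)\|A_if\|^2$ by~\eqref{eq:basic}. Now substitute $\|A_if\|^2=\|f\|^2-(1-p)\|D_if\|^2$.
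\end{proof}

\begin{lemma}[The best constant versus the best tree]\label{lem:constant}
Every $f:\bn\to\bits$ satisfies
\[ \opt_1(f)\le\opt_s(f)+\tfrac12\big(p+\mu(f)\big)\log s. \]
\end{lemma}

\begin{proof}
We first show by induction that every decision tree $R$ satisfies
\begin{equation}\label{eq:prune}
\ip{R}{f}\le|\E f|+\Delta(R)\,\mu(f).
\end{equation}
If $R$ is a leaf, then $\ip Rf=\pm\E f$. If its root queries $x_i$, then its two subtrees are the trees $R_{x_i=b}$, and $\Delta(R)=1+\E_{\bb}\Delta(R_{x_i=\bb})$. So~\eqref{eq:prune} follows from Proposition~\ref{prop:identity}(b) and the inductive hypothesis for the subtrees, with the same $f$.

Now let $R$ attain $\opt_s(f)$. We can have $R(\bx)\ne R(\by)$ only if some variable on the path of $\bx$ is flipped in $\by$. Each variable is flipped with probability $p/2$, independently of $\bx$, so $\Pr[R(\bx)\ne R(\by)]\le\frac p2\Delta(R)$. Therefore
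\[ 1-2\opt_s(f)=\E[R(\by)f(\by)]\le\ip Rf+p\,\Delta(R)\le|\E f|+\big(p+\mu(f)\big)\log s. \]
Since $|\E f|=1-2\opt_1(f)$, this is the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:structural}]
Let $\bv_0,\ldots,\bv_d$ be the path of a random input in $T$. The numbers $\E\|f_{\bv_t}\|^2$ lie in $[0,1]$, so for some $t<d$,
\[ \frac1d\ \ge\ \E\|f_{\bv_{t+1}}\|^2-\E\|f_{\bv_t}\|^2\ \ge\ p\E\big[\mu(f_{\bv_t})^2\big]-\frac2d, \]
where the second inequality is Proposition~\ref{prop:identity}(a) with condition~(i). By Jensen's inequality, $\E\mu(f_{\bv_t})\le\sqrt{3/(pd)}\le p$. Hence
\begin{align*}
\dist(f,T)-1/d&\le\E\opt_1(f_{\bv_d}) &&\text{(condition (ii))}\\
&\le\E\opt_1(f_{\bv_t}) &&\text{(by \eqref{eq:mono})}\\
&\le\E\opt_s(f_{\bv_t})+p\log s &&\text{(Lemma~\ref{lem:constant} for each $f_{\bv_t}$)}\\
&\le\opt_s(f)+p\log s. &&\text{(by \eqref{eq:mono})}\qedhere
\end{align*}
\end{proof}

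\subsection{Algorithmic component of Theorem~\ref{thm:main}}

Set
\[ p=\frac{\eps}{2\log s},\qquad d=\left\lceil\frac3{p^3}\right\rceil,\qquad m=\left\lceil2d^2\ln\frac{2(2n+1)^{d+1}}{\delta}\right\rceil. \]
If $d\ge n$, then $f$ is itself a tree of depth at most $d$, and we answer each query $z$ with $f(z)$. Otherwise we run the algorithm in Figure~\ref{fig:alg}.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.92\linewidth}
\smallskip
$\Reconstructor(f,s,\eps,\delta)$:

\medskip
{\bf Once:} Draw $m$ independent noisy pairs $(\bx^{(1)},\by^{(1)}),\ldots,(\bx^{(m)},\by^{(m)})$.

\medskip
{\bf To answer a query $z\in\bn$:} Start with the empty restriction $\pi$.
\begin{enumerate}
\item Do the following $d$ times. Among the coordinates not fixed by $\pi$, find the least $i$ that maximizes
\[ \frac1m\sum_{j=1}^m\bx^{(j)}_i\by^{(j)}_i\,f_\pi(\bx^{(j)})\,f_\pi(\by^{(j)}), \]
and extend $\pi$ by $x_i=z_i$.
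\item Return $1$ if $\frac1m\sum_{j=1}^m f_\pi(\bx^{(j)})\ge0$, and $-1$ otherwise.
\end{enumerate}
\smallskip
\end{minipage}}
\caption{The reconstruction algorithm. The same sample is used at every node.}
\label{fig:alg}
\end{figure}

Theorem~\ref{thm:main} is the combination of the next two lemmas.

\begin{lemma}[Correctness]
For every sample, the answers of $\Reconstructor$ are those of a single tree $T$ of depth $d$. With probability at least $1-\delta$, we have $\dist(f,T)\le\opt_s(f)+\eps$.
\end{lemma}

\begin{proof}
Once the sample is drawn, the next coordinate and the final label depend only on $\pi$. This defines a complete tree $T$ of depth $d$.

At most $(2n+1)^d$ restrictions fix $d$ or fewer variables, and the algorithm associates at most $n+1$ averages with each. Every one of these is a mean of $m$ independent $\pm1$ variables. By Hoeffding's inequality, such a mean is more than $1/d$ from its expectation with probability at most $2e^{-m/(2d^2)}$. By a union bound, all the averages are within $1/d$ of their expectations with probability at least $1-\delta$. We check that $T$ is then nearly greedy.

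(i) Suppose that $x_i$ is chosen at node $v$. Coordinates fixed by $v$ have derivative zero, so $\mu(f_v)$ is attained at a coordinate that was a candidate. The expected average for that coordinate exceeds the one for $i$ by at most $2/d$. By Proposition~\ref{prop:identity}(c), this says that $p(2-p)\big(\mu(f_v)^2-\|D_if_v\|^2\big)\le2/d$. Condition~(i) follows because $2-p\ge1$.

(ii) If the label $c$ of a leaf $\ell$ is not an optimal constant for $f_\ell$, then $c\cdot\E f_\ell<0$, which forces $|\E f_\ell|\le1/d$. In that case $\dist(f_\ell,c)=\opt_1(f_\ell)+|\E f_\ell|\le\opt_1(f_\ell)+1/d$.

Lemma~\ref{lem:structural} now applies, and $p\log s+1/d\le\eps/2+p\le\eps$.
\end{proof}

\begin{lemma}[Efficiency]
Each answer takes $O(d^4\log(n/\delta))$ queries to $f$ and $O(d^4n\log(n/\delta))$ time.
\end{lemma}

\begin{proof}
In each of the $d$ rounds, the same $2m$ values of $f_\pi$ serve for all coordinates, and the averages take $O(mn)$ time to compute. The last step uses $m$ more queries. Drawing the sample takes $O(mn)$ time, which we charge to the first answer. Finally, $m=O(d^3\log(n/\delta))$.
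\end{proof}

\subsection{Proof of Corollary~\ref{cor:test}}

Apply Theorem~\ref{thm:main} with parameters $\eps/2$ and $\delta/2$, and let $S$ be its bound on the size of $T$. Compare $f$ and $T$ on $O(\log(2/\delta)/\eps^2)$ fresh random inputs. By Hoeffding's inequality, this estimates $\dist(f,T)$ to within $\eps/4$ with probability at least $1-\delta/2$. Accept if and only if the estimate is at most $\alpha+3\eps/4$.

If $\opt_s(f)\le\alpha$, then $\dist(f,T)\le\alpha+\eps/2$ with probability at least $1-\delta/2$. If $\opt_S(f)>\alpha+\eps$, then $\dist(f,T)>\alpha+\eps$ always. In both cases the verdict is correct with probability at least $1-\delta$. The cost is that of $O(\log(2/\delta)/\eps^2)$ evaluations of $T$ and $f$. \qed

\end{document}
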